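\documentclass[prd,twocolumn,nofootinbib,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Leptogenesis from the Dirac neutrino mass matrix without a free overall factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mirror left-right models can express the baryon asymmetry through the Dirac neutrino mass matrix, but so far only up to an unknown overall factor. We construct a model in which the measured tau Yukawa coupling takes the place of this factor. The mirror Dirac neutrinos decay through their own Yukawa couplings, which cancel out of the CP asymmetry, while parity fixes the loop. For thermal initial abundances, weak washout and normal ordering, we obtain $\eta_B\simeq-6.5\times10^{-10}\,\kappa\,[1.06+(m_1/6.1\,\textrm{meV})^2]\sin\delta$. Analytic bounds give an efficiency $\kappa$ between $0.7$ and $0.9$ at points spanning the range of validity. The formula has the observed magnitude, requires $\sin\delta<0$, and ties $\delta$ to the lightest neutrino mass. It needs no Majorana phase, texture or mass degeneracy.
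\end{abstract}

\maketitle

\section{Introduction}

Leptogenesis \cite{fy} gives the baryon asymmetry and the neutrino masses a common origin, but it rarely lets one compute the former from the latter. Gu \cite{gu} showed that the parity introduced to solve the strong CP problem \cite{bm,bcs} comes close to doing so. In his model, heavy mirror Dirac neutrinos inherit the mass ratios and mixing of the light ones. Their decays create opposite asymmetries in mirror electrons and mirror muons, and the mirror electrons outlive the sphalerons. The result is a known function of the neutrino parameters times $r^2=(M_{\nu'}/M_{W_R})^4$. Since $r$ is free, the size of the asymmetry is fitted. The later constructions of Refs.~\cite{guhe,gu17} also keep a free overall factor.

With Majorana neutrinos such a factor has been avoided at the price of other unknowns. Radiative leptogenesis \cite{gjn} gives a CP asymmetry proportional to the squared tau Yukawa coupling $y_\tau^2$, and is the closest precedent for what follows. It needs degenerate heavy neutrinos, a texture zero and a Majorana phase, and its minimal version falls short of the observed value. He, Huang, Volkas and Xiao \cite{hhvx} recently computed the asymmetry from low-energy parameters alone. Their solutions require nonzero Majorana phases and two heavy masses equal to one part in $10^3$. The Dirac phase $\delta$ can act alone in regions of the parameter space of the minimal left-right model \cite{cz}.

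In this paper we remove the free factor from the Dirac scenario. We keep the mirror relation and the long-lived mirror electron of Ref.~\cite{gu}, and replace the source of the CP asymmetry. The leading result contains only $y_\tau$, the Jarlskog invariant, ratios of neutrino masses and a count of particle species. We know of no earlier model that fixes both the sign and the magnitude of the asymmetry from these inputs. Like that of Ref.~\cite{gu}, the result holds in a regime defined by inequalities, which we state along with their cost.

\section{The model}

\begin{table}
\begin{center}
\begin{tabular}{|l|l|c|c|}\hline
Ordinary&Mirror&$B-L$&$D$\\ \hline
$q_L(3,2,1,\frac16)$&$q'_R(3,1,2,\frac16)$&$\frac13$&$0$\\
$u_R(3,1,1,\frac23)$&$u'_L(3,1,1,\frac23)$&$\frac13$&$0$\\
$d_R(3,1,1,-\frac13)$&$d'_L(3,1,1,-\frac13)$&$\frac13$&$0$\\
$l_L(1,2,1,-\frac12)$&$l'_R(1,1,2,-\frac12)$&$-1$&$\pm1$\\
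$e_R(1,1,1,-1)$&$e'_L(1,1,1,-1)$&$-1$&$\pm1$\\
$\nu_R(1,1,1,0)$&$\nu'_L(1,1,1,0)$&$-1$&$\pm1$\\
$\phi,\phi_{\nu,0}(1,2,1,-\frac12)$&$\phi',\phi'_{\nu,0}(1,1,2,-\frac12)$&$0$&$0$\\
$\Sigma(1,3,1,0)$&$\Sigma'(1,1,3,0)$&$0$&$0$\\ \hline
\multicolumn{2}{|c|}{$\chi,\ \xi\ (1,1,1,0)$}&$0$&$1,\,2$\\
\multicolumn{2}{|c|}{$\sigma\ (1,1,1,0)$}&$3$&$0$\\ \hline
\end{tabular}
\caption{\label{fields}Fields and their $SU(3)_c\times SU(2)_L\times SU(2)_R\times U(1)_X$ representations. $B-L$ is gauged and $D$ is global. The upper (lower) sign refers to the ordinary (mirror) field.}
\end{center}
\end{table}

The fields are listed in Table~\ref{fields}. Parity exchanges the first two columns and is softly broken. A softly broken $Z_2\times Z_2$ changes the signs of $(\phi_\nu,\nu_R)$ and of $\phi_0$, and a separate copy acts on the mirror fields. The scalar potential is taken real. The relevant interactions are
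\begin{align}
-\mathcal L\supset{}&y_u(\bar q_L\phi u_R+\bar q'_R\phi'u'_L)+\mu_u\bar u_Ru'_L\nonumber\\
&+y_d(\bar q_L\tilde\phi d_R+\bar q'_R\tilde\phi'd'_L)+\mu_d\bar d_Rd'_L\nonumber\\
&+y_l(\bar l_L\tilde\phi e_R+\bar l'_R\tilde\phi'e'_L)+f\xi\bar e_Re'_L\nonumber\\
&+y_\nu(\bar l_L\phi_\nu\nu_R+\bar l'_R\phi'_\nu\nu'_L)+\rho\,\xi^*\chi^2+\textrm{H.c.},
\label{lag}
\end{align}
where $\mu_{u,d}$ and $f$ are Hermitian.

The essential change from Ref.~\cite{gu} is that one doublet $\phi$ serves all charged fermions. The doublets $\phi_{\nu,0}$ are heavy and have small induced vacuum expectation values, and $\langle\phi_\nu\rangle$ gives the light Dirac masses $m_i$ \cite{gh}. Hence $\phi$ is the standard model (SM) Higgs doublet, and $y_l=\textrm{diag}(y_e,y_\mu,y_\tau)$ is the SM Yukawa matrix. The other additions are auxiliary. The $B-L$ gauge boson, made massive by $\langle\sigma\rangle$, thermalizes both helicities of the mirror neutrinos. The masses $\mu_{u,d}$ and the Majorana triplet $\Sigma$ keep $U(1)_X$ perturbative.

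In the mirror sector we take
\begin{equation}
\langle\phi'_0\rangle=V\cos\theta,\quad\langle\phi'_\nu\rangle=V\sin\theta,\quad\langle\phi'\rangle=u\ll V.
\end{equation}
A rotation of the singlets gives $y_\nu=U\,\textrm{diag}(y_1,y_2,y_3)$, where $U$ is the PMNS matrix in the standard parametrization. The mirror charged leptons $e'_\alpha$ have masses $y_\alpha u$. The mirror Dirac neutrinos $N_i$ have masses $M_i=y_iV\sin\theta$.

Up to $O(u/V)$, the physical charged scalars are $H_1^-=\phi'^-$ and $H_2^-=\cos\theta\,\phi'^-_\nu-\sin\theta\,\phi'^-_0$. The six soft masses of the mirror doublets can be traded for the three expectation values and the $2\times2$ mass matrix of $H_{1,2}$. We choose
\begin{equation}
M_{\tau'},\ M_{H_{1,2}}\ll M_i\ll V,
\label{spec}
\end{equation}
and let the quartic couplings keep the neutral mirror scalars near $V$. Equation~(\ref{lag}) then gives
\begin{align}
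-\mathcal L\supset{}&\lambda_iU_{\alpha i}\,\bar e'_\alpha P_LN_iH_2^-\nonumber\\
&+y_\alpha U_{\alpha i}\,\bar e'_\alpha P_RN_iH_1^-+\textrm{H.c.},
\label{eff}
\end{align}
with a sign absorbed into $H_1$. Here $\lambda_i=y_i\cos\theta$, so that
\begin{equation}
\frac{\lambda_i}{\lambda_j}=\frac{M_i}{M_j}=\frac{m_i}{m_j}.
\label{ratio}
\end{equation}
The normalization of the first coupling in Eq.~(\ref{eff}) is unknown. That of the second is measured.

\section{Mirror lepton asymmetries}

We neglect $y_e^2$ and $y_\mu^2$ against $y_\tau^2$. The width of $N_i$ and its branching ratio into $e'_RH_2^+$, summed over flavors, are
\begin{equation}
\Gamma_i=\frac{\lambda_i^2M_i}{32\pi B_i},\qquad B_i=\frac{\lambda_i^2}{\lambda_i^2+y_\tau^2|U_{\tau i}|^2}.
\label{width}
\end{equation}

A CP asymmetry at one loop needs a rescattering of the decay products that changes flavor. Lepton number is conserved, so the only such process is $e'_\beta H^+\to N_j^*\to e'_\alpha H^+$. The asymmetry therefore comes from the self-energy, as is usual for heavy Dirac neutrinos \cite{crv,grr}. Write the inverse propagator as $\not\!p-M-\Pi$. Its absorptive part is
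\begin{equation}
\Pi_{ji}=-\frac{i\not\!p}{32\pi}\left(\lambda_i^2\delta_{ji}P_L+y_\tau^2U^*_{\tau j}U_{\tau i}P_R\right),
\end{equation}
whose diagonal entries reproduce $-i\Gamma_i/2$ on shell. The first term is diagonal because $U$ is unitary and all three flavors are open. Thus the unknown couplings do not mix the $N_i$.

On the spinor $u_i$ of the decaying particle,
\begin{equation}
P_L\frac{\not\!p+M_j}{M_i^2-M_j^2}\not\!p\,P_Ru_i=\frac{M_iM_j}{M_i^2-M_j^2}P_Lu_i.
\end{equation}
Using Eq.~(\ref{ratio}), the amplitude for $N_i\to e'_{R\alpha}H_2^+$ becomes
\begin{align}
\mathcal A_{\alpha i}&=\lambda_i\,\bar u_\alpha P_Lu_i\Big(U_{\alpha i}+\sum_{j\ne i}U_{\alpha j}c_{ji}\Big),\label{amp}\\
c_{ji}&=\frac{iy_\tau^2}{32\pi}\,U^*_{\tau j}U_{\tau i}\,\frac{m_j^2}{m_j^2-m_i^2}.
\end{align}
For antiparticles $U$ is conjugated and the explicit $i$ is unchanged. Neither the heavy mass scale nor the size of $\lambda_i$ appears in $c_{ji}$.

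In the standard parametrization,
\begin{equation}
U^*_{e2}U_{e3}U^*_{\tau3}U_{\tau2}=-s_{12}s_{13}c_{13}^2c_{23}\left(c_{12}s_{23}e^{-i\delta}+s_{12}c_{23}s_{13}\right).
\end{equation}
The imaginary part is $J=s_{12}c_{12}s_{23}c_{23}s_{13}c_{13}^2\sin\delta$ \cite{jarlskog}. Unitarity then gives $\textrm{Im}(U^*_{ei}U_{ej}U^*_{\tau j}U_{\tau i})=\sigma_{ij}J$, where $\sigma_{ij}$ is antisymmetric and $\sigma_{12}=\sigma_{23}=\sigma_{31}=1$. We obtain
\begin{align}
\varepsilon_i^{e'}&\equiv\frac{\Gamma(N_i\to e'^-H^+)-\Gamma(\bar N_i\to e'^+H^-)}{2\Gamma_i}\nonumber\\
&=B_i\sum_{j\ne i}2\,\textrm{Re}(U^*_{ei}U_{ej}c_{ji})\nonumber\\
&=-\frac{y_\tau^2J}{16\pi}B_i\sum_{j\ne i}f_{ij},\qquad f_{ij}=\frac{\sigma_{ij}m_j^2}{m_j^2-m_i^2}.
\label{eps}
\end{align}
Likewise $\varepsilon_i^{\mu'}=-\varepsilon_i^{e'}$ and $\varepsilon_i^{\tau'}=0$. Once $\lambda_i^2\gg y_\tau^2|U_{\tau i}|^2$, we have $B_i\to1$ and the asymmetry saturates:
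\begin{align}
\sum_i\varepsilon_i^{e'}&=-\frac{y_\tau^2J}{16\pi}F,\label{sat}\\
F&=\frac{m_1^2+m_2^2}{\Delta m_{21}^2}+\frac{m_2^2+m_3^2}{\Delta m_{32}^2}-\frac{m_1^2+m_3^2}{\Delta m_{31}^2}.\label{F}
\end{align}
A hierarchical spectrum does not suppress $F$. For $m_1\ll m_2\ll m_3$ the term $f_{23}$ tends to one, because the coupling of the virtual $N_3$ grows with its mass.

We next bound the washout. We assume that the gauge interactions leave the $N_i$ in equilibrium, with no asymmetries, at a temperature $T_d\gtrsim3M_2$. The abundance $Y_i=(n_{N_i}+n_{\bar N_i})/s$ then starts at
\begin{equation}
Y_0=\frac{135\zeta(3)}{2\pi^4g_*},
\end{equation}
where $g_*$ counts the plasma without the decoupled $N_i$ and $\nu_R$. Define $K_i=\Gamma_i/H(T=M_i)$.

The mirror charged flavors are coherent at these temperatures. We therefore use the matrix $q$ of $e'_R$ asymmetries, in the basis $|i\rangle=\sum_\alpha U_{\alpha i}|\alpha\rangle$. By Eq.~(\ref{amp}), $N_i$ decays into the state $|i\rangle+\sum_jc_{ji}|j\rangle$, so the CP-odd source is purely off-diagonal. The standard density-matrix equations \cite{bdjm} reduce to
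\begin{align}
\dot Y_i&=-\Gamma_i\langle M_i/E\rangle(Y_i-Y_i^{\rm eq})\equiv-R_i,\\
\dot q_{ji}&=B_ic_{ji}R_i+B_jc^*_{ij}R_j-\tfrac12(W_i+W_j)q_{ji}.
\end{align}
The asymmetries of the scalars and of the $N_i$ couple to the diagonal of $q$, which has no source at this order. With Boltzmann statistics, the inverse decay rate per lepton obeys
\begin{equation}
W_k\,dt=B_kK_k\,z^3\mathcal K_1(z)\,dz,\qquad z=M_k/T,
\end{equation}
where $\mathcal K_1$ is a modified Bessel function. The final mirror electron asymmetry is
\begin{align}
Y_{e'}&=\sum_{i\ne j}U_{ej}q_{ji}U^*_{ei}=-\frac{y_\tau^2J}{16\pi}Y_0\sum_{i\ne j}B_if_{ij}\kappa_{ij},\label{Ye}\\
\kappa_{ij}&=\int dt\,\frac{R_i}{Y_0}\exp\Big[-\frac12\int_t^\infty(W_i+W_j)\,dt'\Big].
\end{align}
The weight $R_i/Y_0$ is nonnegative and integrates to one. Its integral up to time $t$ is at most $\min(1,\Gamma_it)$. Using $1-e^{-x}\le x$ and exchanging the two integrals gives
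\begin{equation}
1-\kappa_{ij}\le\frac12\int dt\,(W_i+W_j)\min(1,\Gamma_it).
\end{equation}
In the term with $W_k$ we have $\Gamma_it=K_i(m_i/m_k)^2z^2/2$. Also $\int z^3\mathcal K_1dz=3\pi/2$ and $\int z^5\mathcal K_1dz=45\pi/2$. It follows that
\begin{align}
0&\le1-\kappa_{ij}\le w_{ii}+w_{ij},\nonumber\\
w_{ik}&=\min\Big(\frac{3\pi}{4}K_k,\ \frac{45\pi}{8}K_iK_k\frac{m_i^2}{m_k^2}\Big).
\label{wash}
\end{align}

The decays also heat the plasma. A decoupled $N_i$ with momentum $xT$ releases the entropy $\omega=\sqrt{z^2+x^2}$ when it decays. It survives with probability $\exp(-K_i\int_x^\omega z\,d\omega')$. Since $\omega-x\le z\le\omega$, the mean of $\omega$ lies between $\sqrt{\pi/2K_i}$ and $x+\sqrt{\pi/2K_i}$. The thermal mean of $x$ is $3.15$. To first order in $Y_0$, and without inverse decays, the entropy therefore grows by a factor
\begin{equation}
S=1+Y_0\sum_i\Big(\sqrt{\frac{\pi}{2K_i}}+b_i\Big),\quad0\le b_i\le3.15.
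\label{dil}
\end{equation}

\section{Ordinary baryon asymmetry}

The last step is that of Ref.~\cite{gu}, a variant of Dirac leptogenesis \cite{dlrw}. Exchange of $\xi$ induces $e'_\alpha\to e_R\chi^*\chi^*$ with the width
\begin{equation}
\Gamma_{\alpha'}\simeq\frac{(f^2)_{\alpha\alpha}\,\rho^2M_{\alpha'}^3}{768\pi^3M_\xi^4}.
\end{equation}
Since $(m_\mu/m_e)^3\simeq9\times10^6$, there is a wide range in which
\begin{equation}
\Gamma_{e'}\ll H(T_{\rm sph})\ll\Gamma_{\mu'},
\label{late}
\end{equation}
where $T_{\rm sph}\simeq130\,\textrm{GeV}$ \cite{drt}. In this range the asymmetry is independent of $f$, $\rho$ and $M_\xi$.

The total $B-L$ and the total hypercharge vanish. At $T_{\rm sph}$ the SM plasma thus carries $B-L=Y_{e'}$ and also hypercharge $Y=Y_{e'}$. The hypercharge changes the usual conversion factor $28/79$ \cite{ahr}. In units of $T^2/6$, the SM charge densities are
\begin{align}
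n_B&=4\mu+2\mu_Y,\qquad n_{B-L}=13\mu+8\mu_Y,\nonumber\\
n_Y&=8\mu+11\mu_Y+a(\mu_Y-\mu_3),\nonumber\\
0&=11\mu_3-a(\mu_Y-\mu_3).
\end{align}
Here $\mu$, $\mu_Y$ and $\mu_3$ are conjugate to $B-L$, hypercharge and weak isospin, and $a=3v(T)^2/2T^2$ comes from the Higgs condensate \cite{ls}. Eliminating $\mu_3$ gives $n_Y=8\mu+k\mu_Y$ with $k=11+11a/(11+a)$. Setting $n_Y=n_{B-L}$, we find
\begin{equation}
C\equiv\frac{n_B}{n_{B-L}}=\frac{4k-22}{13k-64}.
\end{equation}
This lies between $22/79$ and $11/37$, and equals $0.285$ for $v(T_{\rm sph})\simeq1.2\,T_{\rm sph}$.

Combining it with Eqs.~(\ref{Ye}) and (\ref{dil}) gives our main result,
\begin{equation}
\boxed{\ \eta_B=-7.04\,C\,\frac{135\zeta(3)}{2\pi^4g_*}\,\frac{y_\tau^2}{16\pi}\,J\,F\,\kappa\ }
\label{main}
\end{equation}
where
\begin{equation}
\kappa=\frac{1}{SF}\sum_{i\ne j}B_if_{ij}\kappa_{ij}.
\label{kappa}
\end{equation}
The heavy masses and the couplings $\lambda_i$ enter only through the corrections $1-B_i$, $1-\kappa_{ij}$ and $S-1$.

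For the numerical value we use $\Delta m_{21}^2=7.54\times10^{-5}\,\textrm{eV}^2$, $\Delta m_{31}^2=2.52\times10^{-3}\,\textrm{eV}^2$ and $J=0.0338\sin\delta$ \cite{nufit}. The SM coupling is $y_\tau\simeq0.0099$ at $10^{12}\,\textrm{GeV}$ \cite{hz} and falls by about $0.4\%$ per $e$-fold. We adopt $y_\tau=0.0096$, and assign it a $3\%$ error for the new thresholds.

The plasma contains the SM ($106.75$), the mirror charged leptons ($10.5$), $H_{1,2}$ ($4$), $\Sigma$ ($5.25$), the partners of $t$, $b$ and $c$ ($31.5$), and possibly $\chi$ and $\xi$ (at most $4$). Thus $g_*=160\pm2$. Each further light quark partner would lower $\eta_B$ by about $6\%$. For normal ordering,
\begin{equation}
\eta_B\simeq-6.5\times10^{-10}\,\kappa\Big[1.06+\Big(\frac{m_1}{6.1\,\textrm{meV}}\Big)^2\Big]\sin\delta.
\label{num}
\end{equation}
The coefficient is close to the observed $\eta_B=6.1\times10^{-10}$ \cite{planck}, and it contains no adjustable coupling.

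\begin{table}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$m_1$&$M_2$&$\lambda_2$&$K_2$&$\bar B$&$S$&$\kappa$\\ \hline
4&0.3&0.018&0.065&0.90&1.07--1.12&0.70--0.85\\
4&1&0.025&0.036&0.95&1.10--1.15&0.78--0.86\\
4&2&0.040&0.045&0.98&1.09--1.14&0.80--0.90\\
12&1&0.025&0.036&0.96&1.09--1.14&0.80--0.89\\ \hline
\end{tabular}
\caption{\label{eff2}The ranges implied by Eqs.~(\ref{wash}), (\ref{dil}) and (\ref{kappa}), with $m_1$ in meV, $M_2$ in $10^{14}\,\textrm{GeV}$ and $\bar B=\sum B_if_{ij}/F$. We use $|U_{\tau i}|^2=(0.15,0.33,0.52)$ and $H=T^2/(5.5\times10^{17}\,\textrm{GeV})$.}
\end{center}
\end{table}

Saturation and weak washout together require $\lambda_2\gtrsim0.02$ and $K_2\lesssim0.07$, and hence $M_2\gtrsim3\times10^{13}\,\textrm{GeV}$. Thermalization after inflation becomes difficult for $M_2\gtrsim2\times10^{14}\,\textrm{GeV}$. Table~\ref{eff2} gives $\kappa=0.8\pm0.1$ at points spanning this range. The observed asymmetry then implies
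\begin{equation}
\sin\delta\simeq-\frac{1.2\pm0.2}{1.06+(m_1/6.1\,\textrm{meV})^2},
\label{rule}
\end{equation}
where the error reflects $\kappa$ and $y_\tau$. For $m_1=4$, $8$ and $12\,\textrm{meV}$, this gives $\sin\delta\simeq-0.8$, $-0.43$ and $-0.24$. Inverted ordering has $F\gtrsim65$ and would need $|\sin\delta|\lesssim0.015/\kappa$.

A current global fit \cite{fit} favors normal ordering, with best fits $\delta=1.08\pi$ for normal and $1.54\pi$ for inverted ordering. The second value would overproduce baryons. The first has the required sign and corresponds to $m_1\simeq12\,\textrm{meV}$, or $\sum m_i\simeq0.078\,\textrm{eV}$. This sum respects the cosmological limit of $0.128\,\textrm{eV}$ for evolving dark energy. It exceeds the $\Lambda$CDM limit of $0.059\,\textrm{eV}$, which is already at the minimum allowed by oscillations \cite{desi}. For comparison, the example of Ref.~\cite{gu} has $\sum m_i\simeq0.6\,\textrm{eV}$.

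The decoupled $\nu_R$ add
\begin{equation}
\Delta N_{\rm eff}=3\Big(\frac{10.75}{g_*S}\Big)^{4/3}\simeq0.07,
\end{equation}
below the present limit of $0.107$ \cite{ghill}.

It remains to check that the assumptions can hold together. The following checks are estimates, unlike the leading-order derivation above. We take the second row of Table~\ref{eff2}, with $V=5\times10^{15}\,\textrm{GeV}$, $u=2\times10^{11}\,\textrm{GeV}$ and $M_{H_{1,2}}\simeq3\times10^{12}\,\textrm{GeV}$.

\emph{Initial abundance.} Let the $B-L$ boson have mass $M_Z=2.5\times10^{15}\,\textrm{GeV}$ and coupling $0.5$, so that $K_Z=\Gamma(Z\to N_i\bar N_i)/H(M_Z)\simeq1.5$. Its inverse decays proceed at the rate $\frac34K_Zz^4\mathcal K_1(z)H$, with $z=M_Z/T$. They populate the $N_i$ for a reheating temperature above about $10^{15}\,\textrm{GeV}$, and stop at $T_d\simeq3\times10^{14}\,\textrm{GeV}$. The $SU(2)_R$ interactions stop at about the same time. Mass effects at $T_d$ reduce $Y_{1,2}$ by less than $3\%$. They are larger for $N_3$, which supplies only $2\%$ of $F$. We have not computed thermal corrections of higher order in the gauge couplings, including asymmetries made during this decoupling.

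\emph{Flavor oscillations.} Before they thermalize, the $e'_R$ from the decays acquire a flavor phase of order $M_{\tau'}^2/(6T\Gamma_g)$, where $\Gamma_g\sim10^{-3}T$ is the hypercharge damping rate \cite{beneke}. Inverse decays, with probability $w\sim0.05$, can turn this phase into a further asymmetry of the kind studied in Ref.~\cite{osc}. At $T\sim M_2/5$, its size relative to Eq.~(\ref{sat}) is
\begin{equation}
\frac{16\pi wu^2}{6T\Gamma_g}\sim10^4\,\frac{u^2}{M_2^2}.
\end{equation}
We therefore require $u\lesssim2\times10^{-3}M_2$. The neutral part of $\phi'$ must be heavy for the same reason, since it would otherwise give $\tau'_R$ an extra thermal mass.

\emph{Survival of the mirror electron number.} Take $f\sim3\times10^{-5}$ and $M_\xi=2\rho=5\times10^9\,\textrm{GeV}$. Then $\Gamma_{e'}\sim7\times10^{-17}\,\textrm{GeV}$ and $\Gamma_{\mu'}\sim6\times10^{-10}\,\textrm{GeV}$, while $H(T_{\rm sph})\simeq2\times10^{-14}\,\textrm{GeV}$. Thus Eq.~(\ref{late}) holds. Inverse decays into $\xi$ are slow, as $f^2M_\xi/[16\pi H(M_\xi)]\sim2\times10^{-3}$. The widths for $\mu'\to e'\gamma$ and $\mu'\to e'e\bar e$ are below about $10^{-19}\,\textrm{GeV}$. The mirror electrons have mass $6\times10^5\,\textrm{GeV}$ and annihilate to an abundance below $10^{-9}$. Their decay at $T\sim7\,\textrm{GeV}$ adds negligible entropy.

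\emph{Gauge couplings.} Parity requires $g_X^{-2}\simeq g_Y^{-2}-g^{-2}>0$ at $V$, where SM running gives $g_Y^{-2}\simeq5.09$ and $g^{-2}\simeq3.62$. A Dirac fermion of charge $Q$ and mass $M$ lowers $g_Y^{-2}$ by $N_cQ^2\ln(V/M)/6\pi^2$, and a scalar by a quarter of that. We place the $t$, $b$ and $c$ partners at $10^{11}$, $3\times10^{12}$ and $2\times10^{13}\,\textrm{GeV}$, and the others near $V$. Together with the mirror leptons and $H_{1,2}$, they lower $g_Y^{-2}$ by $1.40$. A triplet $\Sigma$ at $1\,\textrm{TeV}$ lowers $g^{-2}$ by $0.49$. Hence $g_X\simeq1.3$, with a Landau pole near $10^{17}\,\textrm{GeV}$. We take $\Sigma'$ too heavy to be produced.

\section{Strong CP problem and dark matter}

Parity forbids the QCD angle. The up-type mass matrix, with rows $(\bar u_L,\bar u'_L)$ and columns $(u_R,u'_R)$, is
\begin{equation}
\mathcal M_u=\begin{pmatrix}y_u\langle\phi\rangle&0\\ \mu_u&y_u^\dagger u\end{pmatrix}.
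\end{equation}
Its determinant $|\det y_u|^2\langle\phi\rangle^3u^3$ is real for any $\mu_u$, and the down sector is the same. The strong CP phase therefore vanishes at tree level \cite{bm}. The large value of $V$ has a cost, however. Planck-suppressed operators contribute at order $V^2/M_{\rm Pl}^2\sim10^{-7}$ \cite{bms}, and need coefficients below about $10^{-3}$.

The scalar $\chi$ is stable and remains a Higgs-portal dark matter candidate \cite{gu,sz}. The late $e'$ decays leave its abundance unchanged if it is still in equilibrium when they occur. The neutral component of $\Sigma$ is also stable and forms a subdominant part of the dark matter. Neither relic density enters Eq.~(\ref{main}).

\section{Summary}

We have shown that the overall factor in mirror Dirac leptogenesis need not be free. When the mirror neutrinos decay into light charged scalars, their unknown couplings cancel, and the CP asymmetries sum to $-y_\tau^2JF/16\pi$. With thermal abundances and weak washout, this gives the observed baryon asymmetry for hierarchical neutrinos. The price is a reheating temperature near $10^{15}\,\textrm{GeV}$, tuned scalar masses and a few auxiliary fields. Outside the stated regime the dependence on heavy parameters returns. Inside it, the scenario would be excluded by (i) $\sin\delta>0$, (ii) values of $\delta$ and $m_1$ that violate Eq.~(\ref{rule}), (iii) the absence of $\Delta N_{\rm eff}\simeq0.07$, or (iv) neutrinoless double beta decay.

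\end{document}
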